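# Tingley's problem for non-expansive maps: rigid spheres and the non-plastic ball of C[0,1]

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-expansive bijection of the unit ball of the real space $C[0,1]$ onto itself that is not an isometry. In contrast, every non-expansive surjection from the unit sphere of a Banach space onto the unit sphere of a real $C(K)$ space extends to a linear isometry. The same rigidity holds between the unit spheres of infinite-dimensional atomic von Neumann algebras, in particular $B(H)$.

## 1. Introduction

Write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a Banach space $X$. Scalars are real except in Section 5. A map is *non-expansive* if it is 1-Lipschitz. A metric space is *plastic* if all its non-expansive self-bijections are isometries.

Tingley asked whether every surjective isometry $S_X\to S_Y$ extends to a real-linear isometry. Fernández-Polo and Peralta [4] proved this for $B(H)$ and for $\ell_\infty$-sums of such algebras. A positive solution for all Banach spaces appeared in September 2026 [13]. That theorem assumes that distances are preserved. Two established problems ask what happens when distances are only assumed not to increase.

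**Balls.** Cascales, Kadets, Orihuela and Wingler [1] proved that strictly convex spaces have plastic balls, and asked whether all Banach spaces do. The answer is positive for $\ell_1$ [7], for $c$ [10], for $C(K)$ with $K$ metrizable and having finitely many accumulation points [3], for $\ell_\infty$ [5], and for $c_0$ [15]. A very recent preprint [12] gives a counterexample, the space $c_0(\mathbb N,\ell_1)\oplus_\infty c_0$. To my knowledge, no classical space and no $C(K)$ space was known to be a counterexample.

**Spheres.** Kadets asked whether every unit sphere is plastic (see [16]). This is known for Hilbert spaces, $\ell_1$, $\ell_\infty$ and $c$ [11], and for $c_0$ [16]. Earlier results on non-expansive maps of spheres include [2] for Hilbert spaces and [14] for spaces of $\ell_\infty(\Gamma)$ type. Kurik [9] proved that a non-expansive surjection of spheres is linear *provided* it extends to a non-expansive map of the balls.

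We prove three theorems.

**Theorem A.** *The unit ball of $C[0,1]$ is not plastic. More generally:*

(i) *Let $K,K'$ be nonempty compact metrizable spaces, where $K$ has no isolated points. Let $\tau:K'\to K$ be a continuous surjection such that*

- *the image of every nonempty open set has nonempty interior, and*
- *the points with more than one preimage are dense in $K$.*

*Then there is a non-expansive bijection $B_{C(K')}\to B_{C(K)}$ that is not an isometry.*

(ii) *If $L$ is a non-compact, second countable, locally compact Hausdorff space without isolated points, then $B_{C_0(L)}$ is not plastic.*

Part (i) applies with $K'=K$ to the interval ($\tau(s)=|2s-1|$), the circle ($\tau(z)=z^2$) and the Cantor set (the shift). It also applies to their products with any nonempty compact metrizable space.

**Theorem B.** *Let $X$ be any Banach space and $K$ any nonempty compact Hausdorff space. Every non-expansive surjection $S_X\to S_{C(K)}$ is the restriction of a surjective linear isometry.*

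**Theorem C.** *Let $A$ and $B$ be $\ell_\infty$-sums of algebras $B(\mathcal H)$ over complex Hilbert spaces, with $A$ infinite-dimensional. Every non-expansive surjection $S_A\to S_B$ is the restriction of a surjective real-linear isometry.*

Theorems B and C answer Kadets's question for these two classes, without assuming injectivity. In infinite dimensions, Theorem C weakens "isometry" to "non-expansive map" in the main theorems of [4]. By Theorems A and B, $C[0,1]$ has a plastic sphere and a non-plastic ball. Kadets's problem for arbitrary Banach spaces is not settled here.

For Theorem A we first inject the ball into a thin set, and then fill in the missing points in countably many steps. Parametrising Borel sets by closed subsets of the domain is a device that also appears in [12]. The use of maximal faces in Sections 4 and 5 is standard in work on Tingley's problem, and the focus on minimal partial isometries comes from [4].

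## 2. A filling principle

We use two facts from descriptive set theory [8, Theorems 13.7 and 15.1].

- Every Borel subset of a Polish space is a continuous injective image of a closed subset of $\mathbb N^{\mathbb N}$.
- A continuous injective image, in a Polish space, of a Borel subset of a Polish space is Borel.

**Lemma 2.1.** *Let $(C_a)$ be nonempty subsets of $B_X$ at mutual distance $2$. Put*
$$\overline U_a=\{x\in B_X:\operatorname{dist}(x,C_a)\le1\},\qquad P=\{x\in B_X:\operatorname{dist}(x,C_a)\ge1\text{ for all }a\}.$$
*A map on $B_X$ that is non-expansive on $P$ and on each $\overline U_a$ is non-expansive.*

*Proof.* A point at distance exactly 1 from some $C_a$ belongs to $P$. Suppose $x,x'$ lie in no common $\overline U_a$. If $x\in P$, put $z=x$. Otherwise $\operatorname{dist}(x,C_a)<1$ for some $a$, and we choose $z\in[x,x']$ at distance 1 from $C_a$. In the same way choose $z'\in[z,x']\cap P$ such that either $z'=x'$ or $z',x'$ lie in a common $\overline U_b$. Add the estimates for the pairs $(x,z)$, $(z,z')$ and $(z',x')$. ∎

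Call a closed convex set $C\subset B_X$ *wide* if it contains an infinite sequence with mutual distances at least 1.

For example, let $X=C_0(L)$, let $\Sigma\subset L$ be compact with infinite complement, and let $e:\Sigma\to\{\pm1\}$ be continuous. Then $\{c\in B_X:c|_\Sigma=e\}$ is wide. Indeed, take distinct points $p_j\notin\Sigma$. Tietze's theorem gives $c_j$ in this set with $c_j(p_i)=1$ for $i<j$ and $c_j(p_j)=-1$.

**Lemma 2.2.** *Let $C\subset B_X$ be wide, and let $V$ be a dense linear subspace of a separable Banach space $Y$. Let $E\subset Y$ be a nonempty Borel set of diameter at most $1/200$. Then there is a closed set $M\subset C$ such that:*

1. *there is a $\frac1{100}$-Lipschitz bijection $g:M\to E$;*
2. *every $\frac1{42}$-Lipschitz map $\psi:M\to Y$ extends to a non-expansive map $\Phi:X\to Y$ with $\Phi(X\setminus M)\subset V$.*

*Proof.* Take a 1-separated sequence $(c_j)$ in $C$. For $\alpha=(\alpha_0,\alpha_1,\dots)\in\mathbb N^{\mathbb N}$ put
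$$\iota(\alpha)=\tfrac56\sum_{k\ge0}6^{-k}c_{\alpha_k}\in C.$$
If $\alpha,\beta$ first differ at place $k$, then
$$\tfrac12\,6^{-k}\le\|\iota(\alpha)-\iota(\beta)\|\le2\cdot6^{-k}.\tag{1}$$
In particular $\iota$ maps closed sets to closed sets.

Let $g_0:D\to E$ be a continuous bijection with $D\subset\mathbb N^{\mathbb N}$ closed. Starting from $D_\emptyset=D$, partition each $D_\sigma$ into countably many relatively clopen, possibly empty, sets $D_{\sigma j}$. By continuity of $g_0$ we can arrange that, for $|\sigma|=k$, the set $D_\sigma$ lies in a cylinder of length $k$ and
$$\operatorname{diam}g_0(D_\sigma)\le6^{-k}/200.$$
The set $D'$ of those $\alpha$ for which every $D_{\alpha|k}$ is nonempty is closed. By completeness, sending $\alpha$ to the unique point of $\bigcap_kD_{\alpha|k}$ is a bijection $D'\to D$. Put $M=\iota(D')$. The induced bijection $g:M\to E$ is $\frac1{100}$-Lipschitz by (1).

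For the second assertion, let $M_\sigma$ be the part of $M$ coming from sequences that begin with $\sigma$. We consider only nonempty $M_\sigma$. At level $|\sigma|=k$ these sets have diameter at most $2\cdot6^{-k}$ and mutual distances at least $3\cdot6^{-k}$.

Choose $v_\sigma\in V$ within $6^{-k}/14$ of every point of $\psi(M_\sigma)$. If $\sigma^-$ is the predecessor of $\sigma$, then $\|v_\sigma-v_{\sigma^-}\|\le6^{-k}/2$. Define
$$\chi_\sigma(x)=\min\{1,(2-2\cdot6^k\operatorname{dist}(x,M_\sigma))_+\},\qquad
\Phi=v_\emptyset+\sum_{|\sigma|\ge1}\chi_\sigma\,(v_\sigma-v_{\sigma^-}).$$
Each summand is non-expansive, and is locally constant outside the closed shell
$$\{x:\tfrac12 6^{-k}\le\operatorname{dist}(x,M_\sigma)\le6^{-k}\}.$$
The supports at level $k$ are $6^{-k}$ apart. The support of a descendant of $\sigma$ lies within $6^{-k-1}$ of $M_\sigma$. Hence all the shells are pairwise disjoint.

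It follows that the sum over finitely many levels is locally non-expansive, hence non-expansive. These sums converge uniformly to $\Phi$. On $M$ the series telescopes to $\psi$. At a point outside $M$ it is a finite sum of elements of $V$. ∎

We now fix the setting for the filling principle.

- $X$ is separable, and $Y=C_0(L)$ with $L$ second countable, locally compact and Hausdorff. We allow $L$ to be compact.
- $V\subset Y$ is a dense Borel linear subspace, closed under the truncations $[v]_c=\max(-c,\min(v,c))$ for constants $c\ge0$.
- $C_1,C_2,\dots\subset B_X$ are wide sets at mutual distance 2.

For $x\in B_X$ put $w_n(x)=1-\operatorname{dist}(x,C_n)$, and set
$$U_n=\{w_n>0\},\qquad \overline U_n=\{w_n\ge0\},\qquad P=B_X\setminus\bigcup_nU_n.$$
The $U_n$ are disjoint. Since $C_n\subset S_X$, we have $0\in P\cap\overline U_n$.

**Proposition 2.3.** *Let $H:B_X\to Y$ be non-expansive with $H(0)=0$. Let $r_n:L\to[\frac{99}{100},1]$ be continuous, and let $Z_n\subset B_Y$ be closed sets of diameter at most $1/200$. Assume:*

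(a) *$|H(x)-H(x')|\le(1-r_n)\|x-x'\|$ pointwise, for $x,x'\in\overline U_n$;*

(b) *$|y-H(c)|\le r_n$ pointwise, for $y\in Z_n$ and $c\in C_n$;*

(c) *every point of $B_Y\setminus H(P)$ belongs to $Z_n$ for infinitely many $n$;*

(d) *distinct data give distinct elements in the combined list*
$$H(x)\quad(x\in P),\qquad H(x)+r_nv\quad(n\ge1,\ x\in U_n,\ v\in V,\ \|v\|\le w_n(x)).$$

*Then there is a non-expansive bijection $F:B_X\to B_Y$ that is not an isometry.*

*Proof.* Let $N_n$ be the set of elements $H(x)+r_nv$ in (d) with index $n$. These sets are disjoint, and they are Borel as continuous injective images of Borel sets. Put $N_0=Y\setminus\bigcup_{n\ge1}N_n$. It contains $H(P)$.

*Construction.* Set $F=H$ on $P$, and write $P_n=P\cup U_1\cup\dots\cup U_n$. Suppose $F$ is defined and injective on $P_{n-1}$, is continuous on each of its pieces, and takes values in $N_0\cup\dots\cup N_{n-1}$. Then
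$$E_n=\big(Z_n\cap(N_0\cup\dots\cup N_{n-1})\big)\setminus F(P_{n-1})$$
is Borel.

If $E_n$ is empty, put $M_n=\emptyset$ and $\Phi_n=0$. Otherwise take $M_n\subset C_n$ and $g_n:M_n\to E_n$ from Lemma 2.2. By (a), the map $(g_n-H)/r_n$ on $M_n$ has Lipschitz constant at most $2/99<1/42$. Let $\Phi_n$ be its extension given by the lemma. Define
$$F(x)=H(x)+r_n\,[\Phi_n(x)]_{w_n(x)}\qquad(x\in\overline U_n).$$
Where $w_n=0$, this agrees with $F=H$ on $P$.

By (b), $F=g_n$ on $M_n$. By (d), $F$ maps $U_n\setminus M_n$ injectively into $N_n$. So the induction continues, and gives an injective map on $B_X$.

*Non-expansiveness.* For real $a,a'$ and $c,c'\ge0$,
$$|[a]_c-[a']_{c'}|\le\max(|a-a'|,|c-c'|).$$
Thus on $\overline U_n$ we have, pointwise,
$$|F(x)-F(x')|\le(1-r_n)\|x-x'\|+r_n\|x-x'\|.$$
By Lemma 2.1, $F$ is non-expansive. Since $F(0)=0$, it takes values in $B_Y$.

*Surjectivity.* A point $y\in B_Y\setminus H(P)$ lies in some $N_k$. By (c) it lies in $Z_n$ for some $n>k$. Then $y\in F(P_{n-1})\cup E_n\subset F(P_n)$.

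*Failure of isometry.* Choose $c\in C_1$ and $c'\in C_2$ with $x=(c+c')/2\ne0$. Then $x\in P\cap\overline U_1$, so (a) gives $\|F(x)-F(0)\|\le\|x\|/100$. ∎

## 3. Proof of Theorem A

For part (i), let $X=C(K')$ and $Y=C(K)$. Fix metrics on $K$ and $K'$. Let $V$ be the Lipschitz functions on $K$, a dense $F_\sigma$ subspace closed under truncation. The first condition on $\tau$ implies that $K'$ has no isolated points.

### 3.1. Encoding a function in narrow bumps

Choose a sequence $(s_i)_{i\ge1}$ in $K'$ all of whose tails are dense. Let $O_i$ be the open ball of radius $1/i$ about $s_i$. Put $h_i=1/(400\,i!)$, so that
$$\sum_i h_i<1/200,\qquad \sum_{j>i}h_j\le h_i/i.$$
Recursively choose $t_i$ in the interior of $\tau(O_i)$ and $t_i'\ne t_i$. Take $\delta_i=d(t_i,t_i')$ so small that the ball of radius $\delta_i$ about $t_i$ lies in $\tau(O_i)$ and
$$\delta_i\Big(1+\sum_{j<i}h_j/\delta_j\Big)\le h_i/i.$$
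Define
$$\theta_i(t)=h_i\big(1-d(t,t_i)/\delta_i\big)_+,\qquad \Delta_i(y)=\frac{y(t_i)-y(t_i')}{h_i}.$$
Then $\theta_i$ vanishes outside $\tau(O_i)$, $\Delta_i(\theta_i)=1$, and $\sum_{j\ne i}|\Delta_i(\theta_j)|\le2/i$. Also $\Delta_i(vy)=v(t_i)\Delta_i(y)+y(t_i')\Delta_i(v)$. Hence, for $v\in V$ and any bounded real sequence $(a_j)$,
$$\Delta_i(v)\to0,\qquad \Delta_i\Big(v\sum_ja_j\theta_j\Big)-v(t_i)a_i\to0.\tag{2}$$

For $x\in X$, let $\omega_i(x)$ be the median of the three numbers $\inf_{O_i}x$, $0$, $\sup_{O_i}x$. The function $\omega_i$ is 1-Lipschitz, and $\omega_i(x)-x(s_i)\to0$. Moreover $\omega_i(x)=0$ if $x$ takes both a nonnegative and a nonpositive value on $O_i$.

### 3.2. The map $H$

Let $\mathcal E$ be the set of continuous functions $u:K\to\{\pm1\}$. The points $u\circ\tau$ are at mutual distance 2. For $x\in B_X$ put
$$\Omega(x)=\sum_{u\in\mathcal E}(1-\|x-u\circ\tau\|)_+\,u,\qquad \hat x=x-\Omega(x)\circ\tau,$$
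$$H(x)=\Omega(x)+\sum_i\omega_i(\hat x)\theta_i.$$
At most one term in $\Omega(x)$ is nonzero, so $\Omega(x)\in V$. We have $H(0)=0$ and $H(u\circ\tau)=u$.

To see that $H$ is non-expansive, apply Lemma 2.1 to the singletons $\{u\circ\tau\}$. Where $\Omega=0$, the map $H$ is $\frac1{200}$-Lipschitz. On the set $\|x-u\circ\tau\|\le1$ we have
$$\Omega(x)=m(x)u,\qquad m(x)=\min_{K'}\,x\cdot(u\circ\tau)\ge0,\qquad \hat x\cdot(u\circ\tau)\ge0.\tag{3}$$
If $u\circ\tau$ is not constant on $O_i$, then $\omega_i(\hat x)=0$. If it is constant there, then $\omega_i(\hat x)=\omega_i(x)-m(x)u(t)$ for $t\in\tau(O_i)$. So on this set $H(x)(t)$ is a convex combination of the 1-Lipschitz functions $m(x)u(t)$ and $\omega_i(x)$, with weights independent of $x$. Therefore $H$ is non-expansive.

### 3.3. The sets $Z_n$ and $C_n$

For each $y\in B_Y\setminus\mathcal E$ there is $\varepsilon\in(0,1/400]$ with $\min|y|<1-4\varepsilon$. By the Lindelöf property, and allowing repetitions, we can choose such pairs $(y_n,\varepsilon_n)$ so that every point of $B_Y\setminus\mathcal E$ lies, for infinitely many $n$, in
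$$Z_n=\{y\in B_Y:\|y-y_n\|\le\varepsilon_n\}.$$

We construct $C_n$ recursively, often dropping the index $n$. Put
$$A^\pm=\{\pm y_n\ge1-4\varepsilon\},\qquad W=K\setminus(A^+\cup A^-).$$
The set $W$ is open and nonempty. Choose $i_0$ such that $\sum_{i>i_0}h_i\le\varepsilon$ and $y_n$ oscillates by at most $\varepsilon$ on $\tau(O_i)$ for all $i>i_0$. Let
$$J=\{i:\ i>i_0,\ \text{or }\tau(O_i)\subset A^+,\ \text{or }\tau(O_i)\subset A^-\}.$$

We define a closed set $\Sigma\subset K'$ and a continuous function $e:\Sigma\to\{\pm1\}$. Start with $e=\pm1$ on $\tau^{-1}(A^\pm)$. Then add finitely many points of $\tau^{-1}(W)$, in this order:

1. each previously chosen point $p_k$ ($k<n$) that lies in $\tau^{-1}(W)$, with value $-1$;
2. two new points $p_n,q_n$ with $\tau(p_n)=\tau(q_n)\in W$, with values $1$ and $-1$ respectively;
3. for each $i\le i_0$ such that $O_i$ meets $\tau^{-1}(W)$, two new points of this intersection, with values $1$ and $-1$.

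Step 2 is possible because infinitely many points of $W$ have more than one preimage. By construction, $e$ takes both values on $O_i\cap\Sigma$ whenever $i\notin J$.

Let $C_n=\{c\in B_X:c|_\Sigma=e\}$, a wide set. For $k<n$, every $c\in C_n$ either satisfies $c(p_k)=-1$ or satisfies $c(q_k)=1$. Hence $\operatorname{dist}(C_k,C_n)=2$.

Each $u\circ\tau$ takes the same value at $p_n$ and $q_n$, so it is at distance 2 from $C_n$. Thus $\mathcal E\subset H(P)$, and condition (c) holds.

For $x\in B_X$ we have $ex\ge w_n(x)$ on $\Sigma$. If $ex\ge0$ on $\Sigma$, then $x(p_n)\ge0\ge x(q_n)$, which forces $\Omega(x)=0$. Also $\omega_i(x)=0$ for $i\notin J$. Therefore
$$H(x)=\sum_{i\in J}\omega_i(x)\theta_i\qquad\text{whenever }x\in B_X\text{ and }ex\ge0\text{ on }\Sigma.\tag{4}$$
In particular this holds on $\overline U_n$. Finally put
$$\lambda=\sum_{i\in J}\theta_i,\qquad \kappa=1-\min\{\varepsilon,\operatorname{dist}(\cdot,A^+\cup A^-)\},\qquad r_n=\kappa(1-\lambda),$$
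where the distance to the empty set is $\infty$. The function $\kappa$ is Lipschitz, and $\kappa<1$ exactly on $W$. We have $\frac{99}{100}\le r_n\le1-\lambda$, so (4) gives condition (a).

### 3.4. Condition (b)

Let $y\in Z_n$ and $c\in C_n$.

If $t\in W$, only indices $i>i_0$ contribute to $\lambda(t)$. Thus $|H(c)(t)|\le\lambda(t)\le\varepsilon$. Since $|y(t)|\le1-3\varepsilon$, we get
$$|y(t)-H(c)(t)|\le1-2\varepsilon\le r_n(t).$$

Let $t\in A^+$, so that $r_n(t)=1-\lambda(t)$. Note that $\omega_i(c)=1$ whenever $\tau(O_i)\subset A^+$. This inclusion holds for all $i\in J$ with $i\le i_0$ and $\theta_i(t)>0$.

- If $y_n(t)\ge1-3\varepsilon$, it also holds for all $i>i_0$ with $\theta_i(t)>0$. Then $H(c)(t)=\lambda(t)$.
- Otherwise $y(t)\le1-2\varepsilon$, and $H(c)(t)\ge\lambda(t)-2\varepsilon$.

In both cases $y(t)-H(c)(t)\le1-\lambda(t)$. Also $y(t)-H(c)(t)\ge1-5\varepsilon-1/200>0$. The case $t\in A^-$ is symmetric.

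### 3.5. Condition (d)

To each datum in (d), with corresponding element $y$, we attach a function $z\in X$.

- For $x\in P$ we have $y=H(x)$. Put $z=\hat x$.
- For $(n,x,v)$, put $\tilde v=\kappa v\in V$ and $z=x-\tilde v\circ\tau$. By (4),
$$y=(1-\lambda)\tilde v+\sum_{i\in J}\omega_i(x)\theta_i.\tag{5}$$

The set $J$ is cofinite and $d(t_i,\tau(s_i))\to0$. So in both cases (2) gives $\Delta_i(y)-z(s_i)\to0$. Every tail of $(s_i)$ is dense, so **$y$ determines $z$**.

For a datum $(n,x,v)$, the bound $|\tilde v|\le\kappa\,w_n(x)$ gives
$$ez\ge0\text{ on }\Sigma,\qquad z(p_n)>0>z(q_n).\tag{6}$$

Suppose that two data give the same $y$, and hence the same $z$.

*Both are points $x,x'\in P$.* Then $\hat x=\hat x'$. The formula for $H$ gives $\Omega(x)=\Omega(x')$, so $x=x'$.

*They have indices $k<n$.* By (6) for $k$, we have $z(p_k)>0>z(q_k)$. By (6) for $n$ and the construction of $\Sigma$, either $z(p_k)\le0$ or $z(q_k)\ge0$. So this case is impossible.

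*One is $(n,x,v)$, and the other is $(n,x',v')$ or a point $x'\in P$.* Suppose first that $x'\in P$. Then $z=\hat x'$ has strictly opposite signs at two points of one fibre, so (3) forces $\Omega(x')=0$. Thus $x'=z$. By (6) and (4), formula (5) holds for $x'$ with $\tilde v'=0$.

In either situation we therefore have
$$x-x'=(\tilde v-\tilde v')\circ\tau,\qquad
(1-\lambda)(\tilde v-\tilde v')=\sum_{i\in J}\big(\omega_i(x')-\omega_i(x)\big)\theta_i.$$
Consequently $\frac{199}{200}\|\tilde v-\tilde v'\|\le\frac1{200}\|\tilde v-\tilde v'\|$. So $\tilde v=\tilde v'$ and $x=x'$. This excludes $x'\in P$, and shows that the two data coincide.

Proposition 2.3 now proves part (i). ∎

### 3.6. Part (ii)

Let $X=Y=C_0(L)$, and let $V$ be the compactly supported functions. Fix distinct points $p_1,p_2,\dots$ and a countable base $(G_j)$ of nonempty open sets. Define $C_n\subset B_X$ by prescribing the following values:

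- $-1$ at $p_k$ for $k<n$, and $1$ at $p_n$;
- $1$ and $-1$ at two further points of each of $G_1,\dots,G_n$.

These sets are wide and at mutual distance 2. If $x\ne0$, then $x$ or $-x$ exceeds $\|x\|/2$ on some $G_j$, so $\operatorname{dist}(x,C_n)\ge1+\|x\|/2$ for $n\ge j$. Hence the 1-Lipschitz functions
$$\rho_k(x)=\inf_{n\ge k}(\operatorname{dist}(x,C_n)-1)_+$$
satisfy $\rho_k(x)>0$ for all large $k$ when $x\ne0$. They vanish on $\overline U_n$ for $n\ge k$.

Choose disjointly supported $b_k\in V$ with $b_k\ge0$ and $\|b_k\|=1$, whose supports eventually miss every compact set. Choose sequences $(s_k)$ in $L$ and $(y_n)$ in $B_Y$ with all tails dense. Put
$$H(x)=\sum_{k\ge1}\frac{\rho_k(x)}{200k}\big(b_{2k-1}+x(s_k)b_{2k}\big),\qquad r_n=1-\frac1{100}\sum_{k>2n}b_k,$$
$$Z_n=\{y\in B_Y:\|y-y_n\|\le1/400,\ \ |y|\le1/2\text{ on }\{r_n<1\}\}.$$

Each coefficient in $H$ is $\frac1{100}$-Lipschitz, and those with $k\le n$ vanish on $\overline U_n$. So $H$ is non-expansive and (a) holds. For $c\in C_n$, the function $H(c)$ vanishes where $r_n=1$ and has norm at most $1/100$, which gives (b). Condition (c) holds because $\{|y|\ge1/2\}$ is compact.

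If two data in (d) give the same element, then $H(x)-H(x')\in V$. So for large $k$,
$$\rho_k(x)=\rho_k(x'),\qquad \rho_k(x)x(s_k)=\rho_k(x')x'(s_k).$$
This forces $x=x'$, and then the data coincide. Proposition 2.3 applies. ∎

## 4. Proof of Theorem B

Let $Y=C(K)$, and let $f:S_X\to S_Y$ be a non-expansive surjection. For $t\in K$ and $\epsilon=\pm1$, put
$$A(t,\epsilon)=\{x\in S_X:f(x)=\epsilon\text{ on a neighbourhood of }t\}.$$
Let $\Lambda$ be the set of pairs $(\varphi,t)\in S_{X^*}\times K$ such that $\varphi=\epsilon$ on $A(t,\epsilon)$ for both signs.

**Step 1: $\|x\|=\max_{(\varphi,t)\in\Lambda}|\varphi(x)|$ for all $x\in X$.**

Every unit vector lies in a maximal convex subset $Q$ of $S_X$. By Hahn–Banach, $Q=\{x\in S_X:\varphi(x)=1\}$ for some $\varphi\in S_{X^*}$.

Suppose that no $A(t,\epsilon)$ is contained in $Q$. By compactness there are $a_1,\dots,a_k\in S_X\setminus Q$ such that the sets $\{f(a_i)=1\}$ cover $K$, and so do the sets $\{f(a_i)=-1\}$. Maximality of $Q$ gives $x_i\in Q$ with $\|x_i+a_i\|<2$. Their average $x\in Q$ satisfies $\|x+a_i\|<2$ for every $i$. But $f(-x)$ takes the value $1$ or $-1$, so it is at distance 2 from some $f(a_i)$. This is a contradiction.

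Thus $A(t,\epsilon)\subset Q$ for some $(t,\epsilon)$. Likewise $A(t',\epsilon')\subset-Q$ for some $(t',\epsilon')$. These two sets are disjoint, so Urysohn's lemma and surjectivity force $t'=t$ and $\epsilon'=-\epsilon$. Hence $(\epsilon\varphi,t)\in\Lambda$.

**Step 2: there is a linear isometric embedding $R:Y\to X$ with $\varphi(Ry)=y(t)$ for $(\varphi,t)\in\Lambda$.**

Let $y\in B_Y$. Divide $[-1,1]$ into $n$ equal closed intervals $I_k$. Let $g_k$ be the continuous function that is $-1$ to the left of $I_k$, $1$ to its right, and affine on $I_k$. Then $y=\frac1n\sum_kg_k\circ y$.

Choose $a_k\in f^{-1}(g_k\circ y)$ if $\|g_k\circ y\|=1$, and any $a_k\in S_X$ otherwise. For $(\varphi,t)\in\Lambda$ we have $\varphi(a_k)=g_k(y(t))$ unless $y(t)\in I_k$. Therefore
$$\Big|\varphi\Big(\frac1n\sum_ka_k\Big)-y(t)\Big|\le\frac4n.$$
By Step 1 these averages converge as $n\to\infty$. Call the limit $Ry$, and extend $R$ by homogeneity.

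Again by Step 1, $R$ is linear and $\|Ry\|=\sup_D|y|$, where $D$ is the projection of $\Lambda$ to $K$. If $D$ were not dense, some $y\in S_Y$ with $y\ne1$ would equal 1 on a neighbourhood of $\overline D$. Preimages of $y$ and of $1$ would then coincide by Step 1, which is absurd. So $D$ is dense and $R$ is isometric.

**Step 3: $|2\varphi(x)-f(x)(t)|\le1$ for $x\in S_X$ and $(\varphi,t)\in\Lambda$.**

Let $\delta>1-\varphi(x)$, and let $O$ be an open neighbourhood of $t$. Choose a continuous $b:K\to[0,1]$ with $b(t)=1$ and $b=0$ off $O$. Put
$$c=\|x+\delta Rb\|>1,\qquad x'=(x+\delta Rb)/c.$$
Then $\|x'-x\|\le2\delta$. For $(\varphi',t')\in\Lambda$ we have $\varphi'(x')\ge-1/c$, and also $\varphi'(x')\le1/c$ if $t'\notin O$.

It follows that $\|x'-a\|\le1+1/c<2$ whenever $f(a)=1$ on $O$. By surjectivity, $f(x')$ is at distance less than 2 from every $y\in S_Y$ that equals 1 on $O$. Hence $f(x')$ never equals $-1$, and does not equal 1 outside $\overline O$. So it equals 1 somewhere in $\overline O$, and $\max_{\overline O}f(x)\ge1-2\delta$.

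Shrinking $O$ and $\delta$ gives $f(x)(t)\ge2\varphi(x)-1$. The other inequality follows by applying this to $x\mapsto-f(-x)$, which has the same set $\Lambda$.

**Step 4: conclusion.**

Steps 1 and 3 give $\|x-\frac12Rf(x)\|\le\frac12$ for every $x\in S_X$. By Riesz's lemma, $R$ is onto.

Let $y\in S_Y$ and $t\in D$. The unit vectors
$$y^+=\min(1,y+1-y(t)),\qquad y^-=\max(-1,y-1-y(t))$$
satisfy $y^\pm(t)=\pm1$ and $\|y^\pm-y\|\le1\mp y(t)$. Step 3 gives $f(Ry^\pm)(t)=\pm1$. Non-expansiveness then forces $f(Ry)(t)=y(t)$. Since $D$ is dense, $f=R^{-1}$ on $S_X$. ∎

## 5. Proof of Theorem C

Represent each algebra on the direct sum of its Hilbert spaces. Let $\mathcal R(A)$ be the set of operators
$$v=\eta\otimes\xi:\ \zeta\mapsto\langle\zeta,\xi\rangle\eta,$$
where $\xi,\eta$ are unit vectors in the same summand. Write $a\perp v$ if $a\xi=0$ and $a^*\eta=0$. In that case $\|\mu v+a\|=\max(|\mu|,\|a\|)$. Put
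$$\mathcal F_v=\{x\in S_A:x\xi=\eta\}=\{v+a:a\perp v,\ \|a\|\le1\}.$$
Call $v+a$ a *regular* point of $\mathcal F_v$ if $\|a\|<1$. We use the same notation in $B$, and $\mathbb T$ denotes the unit circle. We need three elementary facts.

**(F1)** *If a norm-one element $b$ is within distance 1 of every point of $\mathcal F_v$, then $b\in\mathbb Tv$.*

Take unit vectors $\zeta\perp\xi$ and $\zeta'\perp\eta$ in one summand. Comparison with $v\pm\zeta'\otimes\zeta$ gives $\|b\zeta\pm\zeta'\|\le1$, so $b\zeta=0$. Similarly $b^*\zeta'=0$.

**(F2)** *$v'\perp v$ if and only if $\mathcal F_{v'}$ meets both $\mathcal F_v$ and $\mathcal F_{-v}$.*

If $v'\perp v$, use $v'\pm v$. Conversely, for $v'=\eta'\otimes\xi'$, the two intersections give $\langle\eta',\eta\rangle=\langle\xi',\xi\rangle=-\langle\eta',\eta\rangle$.

**(F3)** *If $x$ is regular in $\mathcal F_v$, $z_n\in S_A$ and $\|x-z_n\|\to2$, then $z_n\xi\to-\eta$.*

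Choose unit vectors $\zeta_n$ with $\|(x-z_n)\zeta_n\|\to2$. Then $\|x\zeta_n\|\to1$, so after changing phases $\zeta_n\to\xi$. The parallelogram law gives $(x+z_n)\zeta_n\to0$.

By polar decomposition and the spectral theorem, the following elements are dense in $S_A$:
$$x=\sum_\alpha s_\alpha v_\alpha,\qquad 0\le s_\alpha\le1,\quad \max_\alpha s_\alpha=1.\tag{7}$$
Here $(v_\alpha)$ is a maximal orthogonal family in $\mathcal R(A)$, and the sum converges in the weak\* topology.

Now let $f:S_A\to S_B$ be a non-expansive surjection.

**Step 1: images of regular points attain their norm.**

Let $x$ be regular in $\mathcal F_v$, and suppose that $y=f(x)$ does not attain its norm. Choose unit vectors $\zeta_n$, each in one summand, with $\|y\zeta_n\|\to1$. The operator $1-y^*y$ has dense range and $(1-y^*y)\zeta_n\to0$. Hence $\zeta_n$ and $y\zeta_n$ tend weakly to zero.

Put $y'=f(-x)$. Given $\varepsilon>0$, choose a unit vector $\zeta'$ in one summand with $\|y'\zeta'\|>1-\varepsilon$. The operators
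$$b_n=-(y\zeta_n)\otimes\zeta_n-(y'\zeta')\otimes\zeta'$$
satisfy $\|b_n\|\to1$, $\|y-b_n\|\to2$ and $\liminf\|y'-b_n\|\ge2-2\varepsilon$. Normalising and taking preimages, we find $z\in S_A$ with both $\|x-z\|$ and $\|x+z\|$ arbitrarily close to 2. This contradicts (F3), applied to $x$ and $-x$.

So $f(x)\in\mathcal F_w$ for some $w\in\mathcal R(B)$. For any such $w$, (F3) gives
$$f^{-1}(\mathcal F_{-w})\subset\mathcal F_{-v}.\tag{8}$$

**Step 2: $f$ preserves faces.**

If $\mu\in\mathbb T$ and $|\mu-1|\le1$, then all of $\mathcal F_{-v}$ is within distance 1 of $-\mu v$. By (8), surjectivity and (F1), we get $f(-\mu v)\in\mathbb Tw$.

As $v$ is arbitrary, $f$ maps $\mathcal R(A)$ into $\mathcal R(B)$, and the circle $\mathbb Tf(\mu v)$ is locally constant in $\mu\in\mathbb T$. Hence $f(\mathbb Tv)\subset\mathbb Tf(v)$, and every $w$ as in Step 1 belongs to $\mathbb Tf(v)$.

Taking $x=v$ in (8) gives $f^{-1}(\mathcal F_{-f(v)})\subset\mathcal F_{-v}$. The faces $\mathcal F_{\mu v}$ are pairwise disjoint, so $f$ is injective on $\mathbb Tv$. A continuous injection between circles is onto. The preimage of $-f(v)$ in $\mathbb Tv$ is at distance 2 from $v$, so $f(-v)=-f(v)$. Thus $f^{-1}(\mathcal F_{f(v)})\subset\mathcal F_v$ for every $v$.

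For a regular $x\in\mathcal F_v$ we now have $f(x)\in\mathcal F_{f(\mu v)}$ for some $\mu\in\mathbb T$. Then $x\in\mathcal F_{\mu v}$, so $\mu=1$. Regular points are dense in $\mathcal F_v$, and therefore
$$f^{-1}(\mathcal F_{f(v)})=\mathcal F_v.\tag{9}$$
By (F2) and surjectivity, $v\perp v'$ if and only if $f(v)\perp f(v')$.

**Step 3: $f$ is linear on rank-one elements.**

We first claim that
$$x\in S_A,\quad s\in[-1,1],\quad (x-sv)\perp v\quad\Longrightarrow\quad (f(x)-sf(v))\perp f(v).\tag{10}$$
Indeed, $x$ is at distance $1\mp s$ from a point of $\mathcal F_{\pm v}$. Writing $f(v)=\eta'\otimes\xi'$, we obtain $\|f(x)\xi'\mp\eta'\|\le1\mp s$. Strict convexity of Hilbert space gives $f(x)\xi'=s\eta'$. Similarly $f(x)^*\eta'=s\xi'$.

Let $v_0\perp v$ and $0\le s\le1$. By (10),
$$f(v_0+sv)=f(v_0)+sf(v)+b,$$
where $b$ is orthogonal to $f(v_0)$ and $f(v)$. If $b\ne0$, the unit vector $f(v_0)+f(v)-b/\|b\|$ is at distance $1+\|b\|$ from $f(v_0+sv)$. By (9), its preimages lie in $\mathcal F_{v_0}\cap\mathcal F_v$, hence within distance 1 of $v_0+sv$. So $b=0$. Replacing $v$ by $-v$, the formula $f(v_0+sv)=f(v_0)+sf(v)$ holds for all $s\in[-1,1]$.

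Given $v,v'\in\mathcal R(A)$, choose $v_0\in\mathcal R(A)$ orthogonal to both. This is possible because $A$ is infinite-dimensional. Comparing $v_0+v$ with $v_0-sv'$ gives, for $|s|\le1$,
$$1+s\operatorname{Re}\operatorname{tr}(f(v)^*f(v'))\le\|f(v)+sf(v')\|\le\|v+sv'\|\le\big(1+2s\operatorname{Re}\operatorname{tr}(v^*v')+s^2\big)^{1/2}.$$
The last term is the Hilbert–Schmidt norm of $v+sv'$. Letting $s\to0$ from both sides yields
$$\operatorname{Re}\operatorname{tr}(f(v)^*f(v'))=\operatorname{Re}\operatorname{tr}(v^*v').$$
So $f|_{\mathcal R(A)}$ extends to a real-linear Hilbert–Schmidt isometry $T$ on the finite-rank elements of $A$. It preserves orthogonality in $\mathcal R(A)$, so by singular value decomposition it also preserves the operator norm.

**Step 4: conclusion.**

The set $f(\mathcal R(A))$ is closed in the Hilbert–Schmidt norm, being an isometric image of a complete set. Let $w\in\mathcal R(B)$, and write $w=f(x)$. By (7), there are $v_n\in\mathcal R(A)$ and $x_n\in\mathcal F_{v_n}$ with $x_n\to x$. By (9), $\operatorname{tr}(f(v_n)^*f(x_n))=1$. Hence $\operatorname{tr}(f(v_n)^*w)\to1$, and $f(v_n)\to w$ in the Hilbert–Schmidt norm. Thus $f(\mathcal R(A))=\mathcal R(B)$.

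Consequently $T$ extends to a real-linear isometry from the compact elements of $A$ onto those of $B$. Its second adjoint is a weak\*-continuous surjective real-linear isometry $\widetilde T:A\to B$.

Let $x$ be as in (7). Then $\widetilde Tx=\sum s_\alpha f(v_\alpha)$, and by (10) the element $f(x)-\widetilde Tx$ is orthogonal to every $f(v_\alpha)$. The family $(f(v_\alpha))$ is maximal orthogonal in $\mathcal R(B)$. So in each summand either its initial vectors or its final vectors form an orthonormal basis. Hence $f(x)=\widetilde Tx$. By density, $f=\widetilde T$ on $S_A$. ∎
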